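# An axiomatic characterization of the Brownian map without scale invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheffield characterized the doubly marked Brownian map by re-rooting invariance, scale invariance, and two Markov properties for filled metric balls. We show that one of the two Markov properties can be dropped. We also show that scale invariance can be replaced by a qualitative condition which it implies, namely that the geodesics to a marked point form a tree. The measures satisfying the weaker axioms are exactly the Brownian map measures weighted by $e^{-\lambda\cdot\mathrm{area}}$, $\lambda\ge 0$. Given its area, any such surface is a Brownian map.

## 1. Introduction

### 1.1 Overview

The Brownian map is the scaling limit of many models of random planar maps [LG13, Mi13]. Miller and Sheffield [MS21] showed that a short list of axioms singles it out among random metric measure spheres with two marked points:

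- The marked points are independent samples from the area measure.
- Given its boundary length, a filled metric ball around the first point is independent of its complement. This is required both when the radius is fixed and when the distance from the ball to the second point is fixed.
- The ball splits along geodesics into independent slices.
- These conditional laws are scale invariant.

The last axiom differs in kind from the others. In a Boltzmann planar map the independence properties hold for every admissible weight per face, whereas scale invariance appears only at the critical weight. It is therefore natural to ask which surfaces have the independence properties alone. The boundary length could then a priori be any continuous state branching process (CSBP) that dies out, so there is an infinite dimensional family of candidates. We show that, when the geodesics form a tree, the only freedom beyond the choice of units is the weight per unit area.

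### 1.2 Relation with other work

The closest result is [MS21, Theorem 1.1], and we borrow several of its ideas: obtaining a CSBP from the slices, measuring boundary length by counting geodesics, resampling the target when the boundary pinches, and following the longer loop at each pinch (see also [BCK18]). As in [MS21], our last step is Le Gall's re-rooting argument [LG13, Section 8.3]. We do not use the uniqueness statements of [MS21].

For discrete maps, classifications under a Markov property are due to Angel and Ray [AR15] and Curien [Cu16]. The branching mechanisms $Cu\sqrt{u+\xi}$ that we find also govern Budzinski's hyperbolic Brownian plane [Bu18]. The proof of Lemma 3.1(d) uses a crossing argument of the kind found in [AKM17, MQ20].

In [MS21] the exponent $3/2$ comes from a martingale computation for the exploration that follows the longer loop. As far as we can see, that computation does not allow for an exploration that ends at a positive boundary length. Such endings are to be expected when Brownian labels are placed on a stable tree, as in [ACM24]. We exclude them in Section 3.3, using the fact that the center of the ball can be resampled too.

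### 1.3 Theorem statement

We consider measures $\mu$ on the space of tuples $(S,d,\nu,x,y)$, with the $\sigma$-algebra of [MS21]. Here $(S,d)$ is a geodesic space homeomorphic to the sphere, oriented by an independent fair coin. The measure $\nu$ is *good*: finite, non-atomic and of full support. Write
$$D=d(x,y),\qquad A=\nu(S),\qquad h=d(x,\cdot).$$
Let $\mu^2_{\rm SPH}$ be the doubly marked Brownian map measure, under which $A$ has density proportional to $A^{-3/2}$. Let $\mu^{2,\rho}_{\rm SPH}$ be its image when distances are multiplied by $\rho$.

A *cap* at level $s>0$ is a component $U$ of $\{h>s\}$. Its complement is a filled metric ball, which we call its *hull*. For $0<t<D$, let $U_t$ be the cap at level $D-t$ containing $y$.

Cutting a hull along the leftmost geodesics from $n\ge1$ points of $\partial U$ to $x$ produces $n$ *slices*. Each has a *top*, which is an arc of $\partial U$, and two geodesic *sides*. The common length of the sides is the *depth* of the slice. Caps and slices are recorded as oriented disks, together with their measure, their corners, and the lengths of paths that avoid $\partial U$.

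We consider four properties.

**(R)** Given $(S,d,\nu)$, the points $x,y$ are independent samples from $\nu/A$.

**(M)** For every $t>0$ we have $0<\mu(D>t)<\infty$, and on $\{D>t\}$ the circle $\partial U_t$ carries a good measure $\pi_t$ depending measurably on the surface. There are laws $(P_\ell)_{\ell>0}$, not depending on $t$, with the following property. Condition on $(U_t,y,\pi_t)$, and choose finitely many points of $\partial U_t$ using only this information and independent randomness. Then the resulting slices are independent, and a slice whose top has $\pi_t$-length $\ell$ has law $P_\ell$.

**(S)** For some $\chi$, and ignoring the area measure, $P_\ell$ is obtained from $P_1$ by multiplying distances by $\ell^\chi$.

**(T)** Almost everywhere, each interior point of each geodesic from $x$ is joined to $x$ by only one geodesic.

**Theorem 1.1.** *Suppose that $\mu$ satisfies (R), (M), and at least one of (S) and (T). Then there are $K,\rho>0$ and $\lambda\ge0$ such that*
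$$\mu=K\,e^{-\lambda A}\,\mu^{2,\rho}_{\rm SPH}.$$
*Conversely, each of these measures satisfies (R), (M) and (T). It satisfies (S) if and only if $\lambda=0$.*

Property (R) is the first hypothesis of [MS21, Theorem 1.1]. Properties (M) and (S) are contained in the part of its second hypothesis that concerns the radius $D-r$, subject to two conventions.

- We take the independence of a hull and its complement to include the way they are glued. This is the form in which it is verified for the Brownian map in [MS21, Section 4.2].
- We allow unequal spacings. Under scale invariance this follows from equal spacings, by refining and then merging adjacent slices.

The hypotheses of [MS21] at a fixed radius $r$, including the scale invariance of the complement, are not needed at all. We prove directly that (S) implies (T).

We expect that (R) and (M) alone imply (T), but we have not proved this.

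### 1.4 Outline

Section 2 shows that boundary lengths evolve as a CSBP with some mechanism $\psi$, and that (S) implies (T). Section 3 shows that caps merge in pairs, that their lengths add, and that no cap disappears with a positive length. In Section 4 we count caps and find that $\psi^2$ is a polynomial, which is a continuum form of Tutte's equation. We then determine the area and the metric.

## 2. Preliminaries

Throughout we assume (R) and (M).

### 2.1 Observations about metric spheres

We use the following deterministic facts [MS21, Propositions 2.1, 2.2 and 2.6]. The boundary of a cap at level $s$ is a Jordan curve in $\{h=s\}$. Each of its points has a unique leftmost geodesic to $x$, which is the limit of the leftmost geodesics from points approaching on the left. Leftmost geodesics that meet coincide from then on. The *depth* of a point of the hull is $s-h$.

For $0\le t<D$ let $V_t=\bigcap_{t'>t}U_{t'}$. This is the component of $\{h\ge D-t\}$ containing $y$. The caps at level $D-t$ in $V_t$, other than $U_t$, are the *holes* at time $t$. A hole at time $t>t_0$ meets no geodesic from $\partial U_{t_0}$ to $x$. So it lies in a single slice, however the hull of $U_{t_0}$ is cut.

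Note that $\bigcup_{t<D}U_t=S\setminus\{x\}$. Let $Z_t$ be the mass of $\pi_t$ and let $A_t=\nu(U_t)$. For $t\ge D$ we put $U_t=S$ and $Z_t=0$.

Let $\mu^1$ be the image of $A^{-1}\mu$ when $y$ is forgotten, so that $\mu=\mu^1\otimes\nu(dy)$. *Sample points* are the projections to $S$ of a Poisson process on $S\times(0,\infty)$ with intensity $\nu\otimes\mathrm{Leb}$. By (R), an almost everywhere statement remains true when $x$ and $y$ are exchanged or replaced by sample points. Let $\mathcal F_t$ be generated by $(U_t,y,\pi_t)$ and the sample points in $U_t$.

Measurability is handled as in [MS21, Sections 2.4 and 2.5], through the distances between sample points, and we work with completed $\sigma$-algebras.

### 2.2 Consequences of slice independence

The depth of a union of adjacent slices is the largest of their depths. By (M), $-\log P_\ell(\text{depth}\le r)$ is thus additive in $\ell$, so
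$$P_\ell(\text{depth}\le r)=e^{-\ell v(r)}.$$
The function $v$ is non-increasing and right-continuous, with $v(0+)=\infty$ and $v(\infty)=0$. The deepest slice reaches $x$, so
$$\mu(D>t+r)=\mu\big[1-e^{-Z_tv(r)};\,D>t\big].\tag{2.1}$$
Hence $v(r)>0$. Also $v(r)<\infty$, since otherwise $\mu(t<D\le t+r)=0$ for all $t$.

For an arc $I$ in the boundary of any cap, let $N_I(r)$ be the number of points at depth $r$ on leftmost geodesics from $I$. Fix $r_k\downarrow0$ with $\sum_k1/v(r_k)<\infty$, and put
$$|I|=\limsup_k N_I(r_k)/v(r_k).\tag{2.2}$$
When a slice of length $\ell$ is subdivided more and more finely, the positive depths of the pieces converge to a Poisson process with intensity $-\ell\,dv$. So $N_I(r)$ differs by at most one from a Poisson variable of mean $\ell v(r)$, and in particular it is finite. For fixed $t$ it follows that, almost everywhere, $\pi_t(I)=|I|$ for all arcs $I$. Boundary length is therefore a local function of the surface, and $(\mathcal F_t)$ is a filtration.

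For a slice cut at time $t_0$, let $X_t$ be the length of the arc of $\partial U_{t_0+t}$ between its sides, with $X_t=0$ if its depth is at most $t$. We call this arc the *gap*. By (2.2), $X_t$ is a function of the slice.

**Lemma 2.1.** *The gap processes of the slices are independent CSBPs with a common mechanism*
$$\psi(u)=bu+\beta u^2+\int(e^{-ua}-1+ua)\,\Pi(da),\qquad b,\beta\ge0.$$
*Moreover $v'=-\psi(v)$ and $\int^\infty du/\psi(u)<\infty$.*

*Proof.* Apply (M) at time $t_0+t$ to the points where the sides cross $\partial U_{t_0+t}$. This gives the Markov property. Gaps are additive, so $E_\ell e^{-uX_t}=e^{-\ell q_t(u)}$, where $(q_t)$ is a semigroup of concave functions vanishing at $0$.

We have $q_t(v(r))=v(t+r)\to v(r)$ as $t\to0$. So $q_t$ converges to the identity on an unbounded set, and by concavity it converges everywhere. Thus $X$ is a stochastically continuous CSBP. It dies out almost surely, and the remaining statements are the standard description of such processes [Ky14, Chapter 12]. ∎

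We use càdlàg versions from now on. Since $v$ is continuous, the Poisson depths above are distinct. Hence all leftmost geodesics from $\partial U_t$ merge strictly before $x$.

Any $z\ne x$ lies in some $U_t$ with $t<D$, so $d(y,z)<h(y)+h(z)$. That is, $x$ is not an interior point of any geodesic from $y$. Exchanging $x$ and $y$, we see that the interior points of geodesics from $x$ form a $\nu$-null set. In particular the sides of slices carry no area.

### 2.3 A consequence of exchanging the marked points

**Lemma 2.2.** *Suppose that $v(r/2)\le Cv(r)$ for all small $r$. Then, almost everywhere, $V_0=\{y\}$, the measure $\nu$ is carried by the holes, and holes occur at a dense set of times in $(0,D)$.*

*Proof.* Call a rational $t<D$ *good* if all leftmost geodesics from $\partial U_t$ merge at some level $l>(D-t)/2$. In that case each $z\in\partial U_t$ satisfies
$$d(y,z)\le (D-l)+(D-t-l)<D.$$
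So the component of $x$ in $\{d(y,\cdot)\ge D\}$ lies in the hull of $U_t$.

The time $t$ is good when the second largest Poisson depth is less than half of the largest. Given $\mathcal F_t$, with $Z_t=\ell$ and $\delta$ small, the probability that $t$ is good and $D-t<\delta$ is
$$\int_0^\delta \ell|v'(r)|e^{-\ell v(r/2)}\,dr\ \ge\ C^{-1}e^{-C\ell v(\delta)}.$$
Since $Z$ has no negative jumps, $D$ is announced by rational-valued stopping times, along which $Z\to0$. Their $\sigma$-algebras together determine the surface. By Lévy's zero-one law there is almost surely a good time in $(D-\delta,D)$.

The hulls decrease to $\{x\}$, so the component above is $\{x\}$. Exchanging $x$ and $y$ gives $V_0=\{y\}$.

A point $z\ne x,y$ that is in no hole lies in some $V_t$ at level $D-t$. Its component in $\{h\ge h(z)\}$ then contains $y$. By the first assertion and (R), such points form a null set. Finally, $U_{t'}\setminus\overline{U}_t$ has positive area for $t<t'<D$, so it meets a hole. ∎

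### 2.4 Scale invariance implies that the geodesics form a tree

**Proposition 2.3.** *Property (S) implies (T).*

*Proof.* Under (S), $v(r)$ is proportional to $r^{-1/\chi}$. So $\psi(u)$ is proportional to $u^{1+\chi}$, with $0<\chi\le1$ and $E_\ell X_t=\ell$. Lemma 2.2 applies, so holes exist.

*Step 1: $\chi<1$.* Suppose that $\chi=1$, so that $X$ is a Feller diffusion. Doob's inequality for an exponential of $X$ gives
$$P_\ell\Big(\sup_{t\le2\epsilon}X_t>\delta\Big)\le Ce^{-c\delta/\epsilon}\qquad(\ell\le\epsilon).$$
At each time in $\epsilon\mathbf Z$, cut the boundary into arcs of length at most $\epsilon$. By Borel–Cantelli along $\epsilon=2^{-k}$, on any compact subinterval of $(0,D)$ and for large $k$, none of these gaps exceeds $\delta$ during the following $2\epsilon$ units of time.

Let $U'$ be a hole at time $\tau$. Then $U'$ lies in a slice $\Sigma$, cut before $\tau$, whose gap is at most $\delta$ just after $\tau$. Replace $y$ by a sample point of $U'$. We find likewise that $U_\tau$ lies in a slice $\Sigma'$, cut inside $U'$, whose gap is at most $\delta$ just after $\tau$.

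The sides of $\Sigma'$ start in $\Sigma$ and stay there, so the two gaps cover $\partial U_t$. Hence $Z_t\le2\delta$ for almost all $t>\tau$ near $\tau$. As $\delta$ is arbitrary, $Z_\tau=0$, which is absurd.

*Step 2: points chosen as in (M) have unique geodesics.* Call a path *descending* if its depth increases at unit speed. In a slice, consider the rightmost point at depth $t$ that a descending path from the left corner can reach. Let $G_t$ be the length of the part of the gap to the left of this point. Put $g_\ell(t)=E_\ell G_t$, and let $g(t)$ be its increasing limit as $\ell\to\infty$. By (S), $g(t)=t^{1/\chi}g(1)$.

If a descending path from the left corner reaches the right side by depth $1$, then the two corners are within distance $2$ in the slice. By (S), this has probability at most $1/2$ for some length $\ell_0$. Cut a long slice into blocks of length $\ell_0$. A descending path that enters a block meets its left side, so it can be restarted at the left corner of that block. Thus $G_1$ is at most the sum of the gaps of the blocks, up to and including the first block that cannot be crossed. Wald's identity gives $g(1)\le2\ell_0$.

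Now split the gap at time $t$ at the rightmost reachable point. A descending path that passes to the right of the leftmost geodesic from this point must meet that geodesic, and can be rerouted along it. Therefore
$$g_\ell(t+t')=g_\ell(t)+E_\ell\big[g_{X_t-G_t}(t')\big].$$
Letting $\ell\to\infty$ shows that $g$ is additive. Since $1/\chi>1$, we get $g=0$. Apply this to the hull cut along one leftmost geodesic: that geodesic is the only one from its starting point.

*Step 3: conclusion.* Let $R_t$ be the length of the closed set of points at depth $t$ that can be reached by a descending path from the top of the slice. By Step 2, a descending path that meets a side follows it. So $R_t$ is additive over slices, and (S) gives $E_\ell R_t=\ell e$ for a constant $e\in[0,1]$ not depending on $t$. Cover the reachable set at time $t$ by finitely many arcs of total length at most $R_t+\epsilon$, and apply (M). This gives $e\le e^2$, so $e\in\{0,1\}$.

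Suppose that $e=1$. For rational $t_0<t$, every point of $\partial U_t$ then lies on a geodesic from $\partial U_{t_0}$ to $x$. Since $V_0=\{y\}$, it lies on a geodesic from $y$ to $x$. By closure, so does every point on the boundary of a hole $U'$ at time $\tau$. Such a geodesic stays in $U_\tau$ above level $D-\tau$, so $\partial U'\subseteq\partial U_\tau$. The two Jordan curves then coincide and $S=\overline{U'}\cup\overline{U}_\tau$, which omits $x$. This is a contradiction.

Thus $e=0$. For rational $t_0<t$ and any $r>0$, cover the reachable set in $\partial U_t$ by arcs of total length $\epsilon$. With probability at least $e^{-\epsilon v(r)}$, all their slices have depth at most $r$. So almost surely every geodesic from $\partial U_{t_0}$ joins, by time $t+r$, a geodesic that is unique by Step 2. Applying this with $y$ ranging over the sample points proves (T). ∎

From now on we assume (T).

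## 3. How caps merge

### 3.1 Geodesics

**Lemma 3.1.** *The following hold almost everywhere, also with $x$ replaced by any sample point.*

*(a) If $U$ is a cap at level $s$ and $0<\delta<s$, the geodesics from $\overline U$ to $x$ meet level $s-\delta$ in a finite set.*

*(b) The geodesic from $x$ to each sample point is unique.*

*(c) Let $p$ be an interior point of a geodesic $\gamma$ from $x$, and let $\delta>0$. Every geodesic to $x$ from a point close enough to $p$ joins $\gamma$ within distance $\delta$ of $p$.*

*(d) Let $\sigma$ be a non-degenerate segment in the interior of a geodesic from $x$. If geodesics $\zeta_n$ converge uniformly to $\sigma$, then $\zeta_n$ meets $\sigma$ for all large $n$.*

*Proof.* (a) Take $y$ to be a sample point of $U$, and take a rational $t$ with $D-t\in(s-\delta,s)$. By (T), the geodesics in question are leftmost after they cross $\partial U_t$. The counts $N_I(r)$ are finite.

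(b) Two geodesics from $y$ to $x$ are leftmost after crossing any $\partial U_t$, so they share an interior point. By (T) for $x$ and for $y$, they agree on both sides of it.

(c) By (T), geodesics from points tending to $p$ converge to the part of $\gamma$ below $p$. By (a), they eventually pass through the point of $\gamma$ at level $h(p)-\delta$.

(d) Choose a rectangular chart in which a middle part of $\sigma$ is the vertical axis. Suppose that infinitely many $\zeta_n$ avoid $\sigma$. We may assume that they traverse the chart on the left of the axis.

By (c), some sample point $z'$ on the left has a geodesic to $x$ that joins the axis at a point $p_2$, without leaving the left half beforehand. Apply (c) again, with $z'$ in place of $x$, at a point of the axis below $p_2$. We get a sample point $z$ on the left whose geodesic to $z'$ joins the axis in the same way at a point $p_1$ below $p_2$. It then follows the axis to $p_2$ and leaves towards $z'$.

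For large $n$, the path $\zeta_n$ crosses both of the arms that join $z$ and $z'$ to the axis. The geodesic between $z$ and $z'$ is unique, so $\zeta_n$ contains the segment from $p_1$ to $p_2$. This is a contradiction. ∎

### 3.2 Area and events

For a slice cut at time $t_0$, let $Y_t$ be the area of its intersection with $U_{t_0+t}$. As in Lemma 2.1, $(X,Y)$ is a Markov process with the branching property. It is stochastically continuous because the monotone process $(A_t)$ has only countably many fixed discontinuities.

Watanabe's classification of stochastically continuous branching processes on the quadrant [Wa69] now gives
$$E_\ell e^{-uX_t-\lambda Y_t}=e^{-\ell q_t(u,\lambda)},\qquad \partial_tq_t=-\Psi(q_t,\lambda),\qquad q_0=u,$$
where
$$\Psi(u,\lambda)=bu-b'\lambda+\beta u^2+\int(e^{-ua-\lambda m}-1+ua)\,\Pi(da,dm).$$
Here $b'\ge0$ is the drift of $Y$ per unit of $X$, and $(a,m)$ is a jump of $(X,Y)$. The pair is a Feller process, so the strong Markov property is available.

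The geodesics from the sample points to $x$ form a planar tree, and so they have a cyclic order. Those starting in a cap $U$ cross $\partial U$ at a dense set of *exit points*. Any finite family of them cuts $\partial U$ into gaps, some of which may be degenerate.

Choose a sample point $y\in U$ and write $U=U_t$. The lengths of these gaps have càdlàg versions in time. These versions agree with (2.2) at almost every time, so they do not depend on $y$. We assign to every cap the left limits of its gap lengths, and we write $\ell(U)=Z_{t-}$ for their sum.

Define a measure on caps by
$$\Lambda=\mu^1\Big[\int_0^\infty ds\sum_{U\text{ at level }s}\delta_U\Big].$$
Then
$$\nu(U)\,\Lambda(dU)=\int_0^\infty\mu(U_t\in dU,\ t<D)\,dt.\tag{3.1}$$
Hence, for $\Lambda$-almost every $U$, the gap lengths define a good measure $\pi_U$ on $\partial U$. Moreover, under $\Lambda$ and given $U$, the hull is distributed as in (M). Put
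$$\mathcal Z(dU,dw)=\Lambda(dU)\,\pi_U(dw).$$

An *event* is a time $t\in(0,D)$ at which $(Z,A)$ jumps. Whether $t$ is an event depends only on the cap $U_t$ and not on the choice of $y$ in it. Independent gap processes never jump together. So for each finite family of sample points in $U_t$, exactly one gap has a jump in $(X,Y)$. As the family grows, these gaps shrink to a point $w(U_t)\in\partial U_t$.

A *mark* $M$ of an event is any data that includes the jump $(a,m)$ and can be read off from each slice in which the event occurs. For example, it may include the holes.

**Lemma 3.2.** *For any choice of marks, $\Pi$ extends to a measure on marks such that, for all $F,G\ge0$,*
$$\mu^1\Big[\sum_U F(U,w(U))\,G(M(U))\Big]=\mathcal Z(F)\,\Pi(G).$$
*The sum is over the caps at which an event occurs.*

*Proof.* Let $G$ be bounded and vanish unless $a+m>\epsilon$. The mean of $\sum_{r\le t}G(M_r)$ under $P_\ell$ is finite and additive in $\ell$. So it equals $\ell\phi(t)$ for some function $\phi$.

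The Markov property gives $\phi(t+t')=\phi(t)+e^{-bt}\phi(t')$. Therefore $\phi(t)=\Pi(G)\int_0^te^{-br}dr$ for a constant $\Pi(G)$. Using the Markov property again, the sum of $G$ over the events in any gap has compensator $\Pi(G)\int X_r\,dr$.

The cap $U_t$ is a predictable functional, and the gaps generate the Borel sets of $\partial U_t$. So
$$\mu\Big[\sum_tF(U_t,w(U_t))\,G(M_t)\Big]=\Pi(G)\int dt\ \mu\Big[\int F(U_t,w)\,\pi_t(dw);\ t<D\Big].$$
Replace $F$ by $F/\nu(U)$ and use (3.1). ∎

In particular, at an event $\pi_U$ is a good measure and $w(U)$ is not an exit point.

### 3.3 Fronts

Let $f_U:\mathbf R/\mathbf Z\to\partial U$ be a parametrization proportional to $\pi_U$. Let $\omega,\eta$ be positive non-decreasing functions with $\omega(0+)=0$. We call $U$ *$(\omega,\eta)$-regular* if, for all $\theta\ne\theta'$:

- $d(f_U(\theta),f_U(\theta'))\le\omega(|\theta-\theta'|)$;
- every path in the hull from $f_U(\theta)$ to $f_U(\theta')$ that meets $\partial U$ only at its ends has length at least $\eta(|\theta-\theta'|)$.

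**Lemma 3.3.** *For all $K,\epsilon>0$ there are $\omega,\eta$ with the following property. Given a cap with $\ell(U)\in[1/K,K]$ whose hull is as in (M), the cap is $(\omega,\eta)$-regular with probability at least $1-\epsilon$.*

*Proof.* By a union bound over dyadic scales, it suffices to treat one scale at a time. Cut the boundary into blocks of length $\varrho$, the last one possibly shorter.

Fix $\delta>0$. With probability $1-O(K\varrho\,v(\delta)^2)$, no block contains two Poisson depths larger than $\delta$. The top of each block is then a connected set covered by two balls of radius $\delta$, so it has diameter at most $4\delta$. Taking $\varrho$ small gives the upper bound.

For the lower bound, fix a separation $|\theta-\theta'|\ge\delta$ and take $3\varrho<\delta/K$. Each of the two arcs between $\theta$ and $\theta'$ then contains a full block. The distance between the corners of a block, measured inside the block, is a positive function of the slice. So for small $\eta_0$ it exceeds $3\eta_0$ for all full blocks, with high probability.

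A path as in the definition, of length less than $\eta_0$, stays at depth less than $\eta_0$. It must pass from one side to the other of one of the two blocks. This would join the corners of that block by a path of length less than $3\eta_0$. ∎

Let $U^1\supset U^2\supset\cdots$ be caps whose levels increase strictly to $s$, all regular for the same $(\omega,\eta)$. Put $V=\bigcap_nU^n$, which is a component of $\{h\ge s\}$. A *front* is a uniform subsequential limit $f$ of the $f_{U^n}$. Such limits exist by the Arzelà–Ascoli theorem, and the image of $f$ is $\partial V=V\cap\{h=s\}$. A *contact* is a pair $\theta\ne\theta'$ with $f(\theta)=f(\theta')$.

**Lemma 3.4.** *Almost everywhere, for every front and all disjoint closed arcs $I,I'$, there are only finitely many contacts in $I\times I'$. In particular, a front has countably many contacts and each point has finitely many preimages.*

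*Proof.* Suppose that $I\times I'$ contains an infinite sequence of contacts. For each parameter $\theta$ occurring in it, take geodesics from $f_{U^n}(\theta)$ to $x$. Along a diagonal subsequence they converge to a geodesic $\alpha_\theta$ from $f(\theta)$. By Lemma 3.1(a) and (T), they eventually coincide with $\alpha_\theta$ below any given level less than $s$. Write $\alpha_\theta(r)$ for the point of $\alpha_\theta$ at level $s-r$.

A path that avoids $V$ avoids $\overline{U^n}$ for large $n$. By regularity, a path from $\alpha_\theta(r)$ to $\alpha_{\theta'}(r')$ that avoids $V$ has length at least
$$\eta(|\theta-\theta'|)-r-r'.\tag{3.2}$$
A path that meets $V$ has length at least $r+r'$.

Fix $\delta<s/2$ with $8\delta<\eta(\operatorname{dist}(I,I'))$. For each of our contacts, it follows that $\alpha_\theta$ and $\alpha_{\theta'}$, taken down to level $s-2\delta$, concatenate to a geodesic. Distinct contacts give distinct geodesics, by (3.2) with $r=r'$ small. By Lemma 3.1(a), two of our contacts give the same pair $(\alpha_\theta(\delta),\alpha_{\theta'}(\delta))$. So we have two distinct geodesics that agree at levels below $s-\delta$ at both ends.

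Below level $s-\delta$, the geodesics from $V$ to $x$ form a finite tree. Choose $r\in(\delta,2\delta)$ so that $p=\alpha_\theta(r)$ and $p'=\alpha_{\theta'}(r)$ are not branch points of this tree. By (3.2), every geodesic from $p$ to $p'$ passes through $V$. It therefore begins with a fixed short segment $\sigma$ of $\alpha_\theta$ and ends with a fixed short segment $\sigma'$ of $\alpha_{\theta'}$, both lying below level $s-\delta$.

Take sample points $z_n\to p$ and $z_n'\to p'$. Along a subsequence, the geodesics between them converge to a geodesic from $p$ to $p'$. By Lemma 3.1(d), they eventually meet both $\sigma$ and $\sigma'$. Between the two meeting points we may follow either of our two geodesics. So $z_n$ and $z_n'$ are joined by two geodesics, contradicting Lemma 3.1(b). ∎

**Lemma 3.5.** *Let $f$ be a front. Suppose that each cap $U\subseteq V$ at level $s$ has an arc $J(U)$ that $f$ maps onto $\partial U$, with both endpoints sent to one point $w_U$. Suppose that these arcs have disjoint interiors. Then the number of these caps is finite and non-zero, the arcs cover the circle, and all the $w_U$ coincide.*

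*Proof.* Define a continuous map $\tilde f$ to equal $w_U$ on each $J(U)$ and $f$ elsewhere.

Suppose that the image of $\tilde f$ contains a Jordan curve. This curve lies at level $s$, so its side not containing $x$ is a cap $U\subseteq V$. All but countably many points of $\partial U$ then have one $f$-preimage inside $J(U)$ and another outside all the arcs. This contradicts Lemma 3.4.

The image is therefore a dendrite. Suppose that it has two distinct points $\tilde f(\theta)$ and $\tilde f(\theta')$. Both arcs of the circle between $\theta$ and $\theta'$ are mapped onto sets containing the segment that joins these points. Again $f$ has uncountably many contacts.

So $\tilde f$ is constant. The complement of the interiors of the arcs is then mapped by $f$ to a single point, so it is finite. The conclusions follow. ∎

In particular, the set $V$ associated with a front always contains a cap. We will use this in the following form.

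**Corollary 3.6.** *Let $\mathbf n$ be a $\sigma$-finite measure on surfaces with marked caps $U^1\supset U^2\supset\cdots$ at strictly increasing levels, whose surface marginal is absolutely continuous with respect to $\mu^1$. Suppose that, given $U^k$, its hull is as in (M), and that $\bigcap_kU^k$ contains no cap. Let $B_k=\{\ell(U^k)\in[1/K,K]\}$. If $\sup_k\mathbf n(B_k)<\infty$, then $\mathbf n(B_k\cap E)\to0$ whenever $\mathbf n(E)<\infty$.*

*Proof.* Otherwise, by Lemma 3.3, there is a pair $(\omega,\eta)$ such that $\mathbf n(E,\ U^k\text{ is regular})$ is bounded below along a subsequence. By Fatou's lemma, infinitely many $U^k$ are regular on a set of positive measure. This produces a front whose $V$ contains no cap. ∎

### 3.4 Caps merge in pairs

**Proposition 3.7.** *Almost everywhere, at each event $\tau$ there is exactly one hole $U'$, and the jump is $(a,m)=(\ell(U'),\nu(U'))$. The gap lengths at time $\tau$ are obtained by opening $\partial U_\tau$ and $\partial U'$ at $w(U_\tau)$ and $w(U')$, and joining the two arcs into a circle.*

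*With $(U',w(U'))$ as the mark, $\Pi=c\mathcal Z$ for a constant $c\in(0,\infty)$, and $\Pi$ has infinite mass.*

*Proof.* The events are exhausted by stopping times, so let $\tau$ be one of these. Let $t_n$ be the first multiple of $2^{-n}$ after $\tau$. Then $Z_{t_n}\to Z_\tau\in(0,\infty)$. By Lemma 3.3 and Fatou's lemma, almost surely some subsequence of the $U_{t_n}$ is regular for a common pair $(\omega,\eta)$. We obtain a front $f$ with $V=V_\tau$, which we parametrize by a circle of length $Z_\tau$.

Let $U$ be any cap in $V$ at level $D-\tau$. An event also occurs at $U$, since the area jumps if $V$ contains a second cap. Pass to a further subsequence along which the parameters of the geodesics from all sample points of $V$ converge.

All gaps of $U$ that do not contain $w(U)$ have continuous length and area at $\tau$. Exit points are dense, so there is an arc $J(U)$ of length $\ell(U)$ on which $f$ is the $\pi_U$-parametrization of $\partial U$ from $w(U)$ back to $w(U)$. Continuity of the areas shows that $\nu(\partial U\setminus\{w(U)\})=0$, so $\nu(\partial U)=0$.

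Any other cap in $V$ causes a jump in area. It therefore lies in the slice of the gap containing $w(U)$, and so do the geodesics from it. Hence the arcs $J(U)$ have disjoint interiors.

Lemma 3.5 now shows that there are finitely many holes, that $a$ is the sum of their lengths, and that $m$ is the sum of their areas. Since $(a,m)\ne0$, there is at least one hole.

We next check that $\Pi$ is infinite. If $\beta=0$, this follows from $\int^\infty du/\psi<\infty$. If $\beta>0$, then $v(r)\sim1/(\beta r)$, so by Lemma 2.2 the events are dense in time.

Let $\Pi_j$ be the intensity of ordered $j$-tuples of holes at events with exactly $j$ holes. For the moment, forget the boundary point in $\mathcal Z$. By Lemma 3.2, $\mathcal Z\otimes\Pi_j$ is the $\mu^1$-intensity of ordered $(j+1)$-tuples of caps that merge together. It is therefore symmetric, which forces $\Pi_j=c_j\mathcal Z^{\otimes j}$.

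Let $|\mathcal Z|$ denote total mass, and choose $\epsilon$ with $\mathcal Z(\ell>\epsilon)>0$. Then
$$\infty>\Pi(a>\epsilon)\ge\mathcal Z(\ell>\epsilon)\sum_{j\ge1}\frac{c_j}{j!}|\mathcal Z|^{j-1}.$$
If $|\mathcal Z|$ were finite, this would make $\Pi$ finite. So $|\mathcal Z|=\infty$, and hence $c_j=0$ for $j\ge2$.

Finally, $w(U')$ is the limit of the gaps of $U'$ whose slices contain $U_\tau$. It can thus be read off from any slice containing $U'$, and we may include it in the mark. The same symmetry gives $\Pi=c\mathcal Z$. ∎

## 4. Axioms that characterize the Brownian map

### 4.1 The branching mechanism

**Proposition 4.1.** *We have $\psi(u)=Cu\sqrt{u+\xi}$ for some $C>0$ and $\xi\ge0$.*

*Proof.* By Proposition 3.7,
$$\Pi(d\ell)=c\,\ell\,\Lambda(d\ell).\tag{4.1}$$
So the length marginal of $\Lambda$ is finite on compact subsets of $(0,\infty)$. It has no atoms by (3.1), because $Z$ is a time change of a Lévy process whose potential measure is diffuse [Be96, Proposition I.15]. Hence two merging caps never have the same length.

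*Step 1: lines.* Follow the caps as the level decreases. At each merger, continue the longer cap and kill the shorter one. This partitions the caps into countably many *lines*.

The intersection of the caps of a line contains no cap. Indeed, otherwise it would contain a single cap at its level or a merging pair, and that cap, or the longer of the pair, would extend the line.

Index each line by its *age*, the distance below its highest level. Let $\mathbf n$ be the $\mu^1$-intensity of lines, and let $L_t$ be the length at age $t$. Then $\Lambda$ is the occupation measure of $\mathbf n$.

The age of a cap and the earlier part of its line are functions of the cap. So for almost every $t$, under $\mathbf n$ and given the cap at age $t$, the hull is as in (M). In particular, $L$ continues as the CSBP killed at its first jump with $a\ge L_{t-}$. Its generator is
$$\mathcal Gf(\ell)=\ell\Big[\beta f''(\ell)-bf'(\ell)+\int\big(f(\ell+a)\mathbf 1_{a<\ell}-f(\ell)-af'(\ell)\big)\Pi(da)\Big].$$

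*Step 2: the flux of lines.* Let $f$ be smooth with support in $[1/K,K]$. Choose ages $t_k\downarrow0$ at which the Markov property holds, and put $B_k=\{L_{t_k}\in[1/K,K]\}$.

Started in $[1/K,K]$, the killed process spends an expected time at least $c_0>0$ in $[1/(2K),2K]$. Apply this at the first of finitely many ages $t_k$ for which $B_k$ occurs, and let the number of ages grow. We get
$$c_0\,\mathbf n\Big(\bigcup_kB_k\Big)\le\Lambda\big(\ell\in[1/(2K),2K]\big)<\infty.$$
Corollary 3.6, with $E=\bigcup_kB_k$, gives $\mathbf n[f(L_{t_k})]\to0$.

Since $\Lambda(|f|)<\infty$, we also have $\mathbf n[f(L_t)]\to0$ along some sequence $t\to\infty$. The function $\mathcal Gf$ is bounded and has compact support in $(0,\infty)$. Dynkin's formula between the two sequences of ages therefore yields
$$\Lambda(\mathcal Gf)=0.\tag{4.2}$$

*Step 3: solving the equation.* Put
$$T_af=f(\cdot+a)-f-af',\qquad \mathcal Lf=\beta f''-bf'+\int T_af\,\Pi(da).$$
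For $f$ vanishing near $0$,
$$T_aT_\ell f(0)=f(\ell+a)-f(\ell)-f(a)-af'(\ell)-\ell f'(a).$$
Insert (4.1) into (4.2), and symmetrize the absolutely convergent double integral in $(a,\ell)$. The result is
$$0=2\int(\beta f''-bf')\,d\Pi+\iint T_aT_\ell f(0)\,\Pi(da)\,\Pi(d\ell)=\mathcal L^2f(0).$$

Since $\int(a\wedge a^2)\,\Pi(da)<\infty$, the map $f\mapsto\mathcal L^2f(0)$ is continuous for uniform convergence of $f$ and its first four derivatives. So the identity extends to $f(\ell)=\ell^5e^{-u\ell}$. Now $\mathcal Le^{-u\,\cdot}=\psi(u)e^{-u\,\cdot}$, and we conclude that
$$(\psi^2)^{(5)}=0.$$
As $\psi(u)\sim bu$ at $0$ and $\psi(u)/u^2\to\beta$ at infinity, this means
$$\psi(u)^2=u^2(b^2+c_1u+\beta^2u^2)$$
for some real $c_1$.

Suppose that $\beta>0$. Then $\psi(u)=\beta u^2+c_1u/(2\beta)+O(1)$ as $u\to\infty$. This forces $\int a\,\Pi(da)<\infty$, and then forces $\int(1-e^{-ua})\,\Pi(da)$ to be bounded. But $\Pi$ is infinite and carried by $\{a>0\}$. So $\beta=0$, and $c_1>0$ because $\int^\infty du/\psi<\infty$. ∎

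### 4.2 The area

By Proposition 4.1, $v(r)$ is asymptotic to a multiple of $r^{-2}$ as $r\to0$, so Lemma 2.2 applies. Thus $V_0=\{y\}$ and $A_t$ is the sum of the areas of the holes before time $t$. In particular $b'=0$.

For $\lambda>0$, let $\Phi(\lambda)$ be the positive zero of the convex function $\Psi(\cdot,\lambda)$. It is the limit of $q_t(u,\lambda)$ as $t\to\infty$.

**Lemma 4.2.** *The ratio $\kappa=\mu(D>r)/v(r)$ does not depend on $r$, and*
$$\mu\big[Z_te^{-uZ_t-\lambda A_t}\big]=\kappa\,\partial_uq_t(u,\lambda),\tag{4.3}$$
$$\Psi(u,\lambda)^2=\psi(u)^2-2c\kappa\lambda u-\min_{u'\ge0}\big(\psi(u')^2-2c\kappa\lambda u'\big).\tag{4.4}$$

*Proof.* By (2.1), $\sup_t\mu(Z_t\ge K)$ is finite for each $K>0$ and tends to $0$ as $K\to\infty$. Apply Corollary 3.6 to the caps $U_t$ with $t\downarrow0$. It shows that $Z_t\to0$ in measure on each $\{D>r\}$. Also $A_t\to0$. So for bounded continuous $\varphi$, as $t\to0$,
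$$\mu\big[(1-e^{-Z_tv(r)})\,\varphi(Z_t,A_t)\big]=\mu\big[\varphi(Z_t,A_t);\,D>t+r\big]\to\varphi(0,0)\,\mu(D>r).$$
It follows that, locally uniformly in $p,p'>0$,
$$\mu\big[e^{-\lambda A_t}(e^{-pZ_t}-e^{-p'Z_t})\big]\to(p'-p)\,\mu(D>r)/v(r).$$
The left side does not involve $r$, so $\kappa$ is constant. Applying the Markov property at a time tending to $0$ gives
$$\mu\big[e^{-\lambda A_t}(e^{-uZ_t}-e^{-u'Z_t})\big]=\kappa\big(q_t(u',\lambda)-q_t(u,\lambda)\big).$$
This proves (4.3).

Next, $\partial_uq_t=\Psi(q_t,\lambda)/\Psi(u,\lambda)$ and $\int_0^\infty\Psi(q_t,\lambda)\,dt=u-\Phi(\lambda)$. Using $\Pi=c\mathcal Z$, then (3.1), then (4.3), we obtain
$$-\partial_\lambda\Psi=\int me^{-ua-\lambda m}\,d\Pi=c\int_0^\infty\mu\big[Z_te^{-uZ_t-\lambda A_t}\big]dt=c\kappa\,\frac{u-\Phi(\lambda)}{\Psi(u,\lambda)}.$$
So $\Psi^2-\psi^2+2c\kappa\lambda u$ depends only on $\lambda$. Its value is fixed by the fact that $\Psi^2$ is non-negative and has a zero. ∎

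The sign of $\Psi$ is that of $u-\Phi(\lambda)$. Thus the four numbers $(C,\xi,c,\kappa)$, which we call the *parameters* of $\mu$, determine $\Psi$.

### 4.3 Proof of the theorem

Given points $y_1,\dots,y_n$, their *diagram* consists of:

- the area $A$ and the heights $h(y_i)$;
- the levels at which their geodesics to $x$ merge, and the cyclic order of these geodesics;
- the separation levels $\sup\{s: y_i,y_j\text{ lie in one cap at level }s\}$.

**Lemma 4.3.** *For each $n$, the law of the diagram under $\mu^1\otimes\nu^{\otimes n}$ is determined by the parameters.*

*Proof.* For $n$ points in a cap $U$, define the *cap diagram* in the same way, with the following changes. Levels are measured from $\partial U$, only mergers above $\partial U$ are recorded, $A$ is replaced by $\nu(U)$, and the $n$ gap lengths are added.

Let $Q_n$ be the law of the cap diagram under $\Lambda\otimes\nu^{\otimes n}$. We show by induction that $Q_n$ is determined by the parameters. For $n=1$ this follows from (3.1) and (4.3).

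Let $n\ge2$, and take $y=y_1$. Since $\nu$ is carried by the holes, the infimum of the times at which $U_t$ contains all the points is an event $\tau$. The points are then divided between $U_\tau$ and the hole, in non-empty sets $I\ni1$ and $J$.

By Lemma 3.2 and Proposition 3.7, the two caps with their pinch points have intensity $c\,\mathcal Z\otimes\mathcal Z$. So their cap diagrams have intensity $c\,Q_{|I|}\otimes Q_{|J|}$, with the two pinch points distributed according to length in the gaps. By Proposition 3.7, these data determine the cyclic order and the $n$ gap lengths at time $\tau$.

After $\tau$ the gaps evolve as independent copies of $(X,Y)$, and their extinction times give the remaining merging levels. Integrating over the time elapsed since $\tau$, and summing over $(I,J)$, expresses $Q_n$ in terms of $c$, $\Psi$ and the $Q_k$ with $k<n$.

Running the gaps until all have died gives instead the diagram of the sphere, for $n\ge2$. The case $n=1$ follows by forgetting a point and dividing by $A$. ∎

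We recall the construction of the Brownian map [LG10, LG13]. A Brownian snake excursion of duration $A$ codes a continuum random tree $\mathcal T$ by the circle $\mathbf R/A\mathbf Z$, and places Brownian labels on $\mathcal T$. Let $H$ be the label minus its minimum, and put
$$d^\circ(s,t)=H_s+H_t-2\max\Big(\min_{[s,t]}H,\ \min_{[t,s]}H\Big).$$
The metric is the largest pseudometric below $d^\circ$ that vanishes on pairs of times coding the same point of $\mathcal T$. The area measure is the image of Lebesgue measure. We use the following known facts.

1. The distance to $x$ is $H$. The geodesics from times $s$ and $t$ obtained by following the running minimum of $H$ coincide below the level $\max(\min_{[s,t]}H,\min_{[t,s]}H)$. Their cyclic order is that of the times, up to the choice of orientation.
2. Two points lie in one cap at level $l$ exactly when $H>l$ on the segment of $\mathcal T$ between them. This follows from the cactus bound [LG10, Proposition 3.1].
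3. The measure $\mu^2_{\rm SPH}$ satisfies (R) [LG10, Theorem 8.1; LG22, Proposition 3], as well as (M) and (S) [MS21, Section 4.2].
4. It satisfies (T). Indeed, the points with several geodesics to $x$ are those of the skeleton of $\mathcal T$, and no geodesic from $x$ has such a point in its interior [LG10, Theorem 1.4 and Sections 6–7].

*Proof of Theorem 1.1.*

*Step 1: the weighted Brownian maps realize all parameters.* Weighting by $e^{-\lambda A}$ preserves (R) and (T). The weight factorizes over $U_t$ and the slices, so it also preserves (M), with $P_\ell$ weighted by $e^{-\lambda\cdot\rm area}$.

Since $E_\ell e^{-\lambda\cdot\rm area}=e^{-\ell\Phi(\lambda)}$, the new mechanism is $\Psi(u+\Phi(\lambda),\lambda)$. For $\mu^2_{\rm SPH}$ we have $\xi=0$ by (S), and (4.4) becomes
$$\Psi(u,\lambda)^2=C^2(u-\Phi)^2(u+2\Phi),\qquad 3C^2\Phi^2=2c\kappa\lambda.$$
So the new mechanism is $Cu\sqrt{u+3\Phi(\lambda)}$. Every $\xi\ge0$ occurs, and (S) fails when $\lambda>0$. This proves the converse part of the theorem.

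The other parameters can be adjusted in turn, keeping boundary lengths fixed.

- Multiplying distances by $k$ divides $C$ by $k$ and fixes $\xi$.
- Multiplying $\nu$ by $k$ multiplies $c$ by $k$ and fixes $C,\xi,\kappa$.
- Multiplying the measure by $k$ multiplies $\kappa$ by $k$ and fixes $C,\xi,c\kappa$.

By Brownian scaling, these operations preserve the family in the theorem.

Now let $\mu$ satisfy the hypotheses. By Proposition 2.3 it satisfies (T), so it has parameters. We have just seen that some $\mu'$ in the family has the same ones.

*Step 2: coupling.* By Lemma 4.3, $A$ has the same law under $\mu$ and $\mu'$. Restrict both measures to $A\in[1/K,K]$, an event of finite measure, and normalize. Let $y_1=y,y_2,\dots$ be independent samples from $\nu/A$, and define $y_i'$ likewise in a sample $(S',d',\nu',x',y')$ from $\mu'$.

By Lemma 4.3, we can couple the two surfaces so that all their diagrams agree. Let $t_i$ be the snake time of $y_i'$. The $t_i$ are dense in the circle.

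Going from $y_i$ to $y_j$ through the point where their geodesics merge gives $d(y_i,y_j)\le d^\circ(t_i,t_j)$, by fact 1. So $t_i\mapsto y_i$ extends to a continuous map $p$ from the circle to $S$, with
$$d(p(s),p(t))\le d^\circ(s,t),\qquad h(p(t))=H_t.$$

*Step 3: $p$ respects the identifications of $\mathcal T$.* Let $o\in\mathcal T$ have label $l$. Suppose that the labels exceed $l$ on a short segment of the ancestral line of $o$ ending at $o$, with $o$ itself excluded. Let $[s,t]$ be the interval of times coding the descendants of $o$. We claim that $p(s)=p(t)$.

Let $\mathcal U$ be the component of $\{H>l\}$ in $\mathcal T$ that contains this segment. By fact 2 and the agreement of separation levels, the $y_i$ with $t_i\in\mathcal U$ are exactly those lying in some cap $U$ of $S$ at level $l$. No time in $[s,t]$ belongs to $\mathcal U$, but there are times $t_i\uparrow s$ and $t_j\downarrow t$ that do. The exit points of $y_i$ and $y_j$ on $\partial U$ converge to $p(s)$ and $p(t)$.

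Orient $\partial U$ to agree with the order of times. If $p(s)\ne p(t)$, then some $y_k\in U$ has its exit point in the open arc from $p(s)$ to $p(t)$. Since the cyclic orders agree, $t_k$ lies between $t_i$ and $t_j$ for all large $i,j$. Thus $t_k\in[s,t]$, a contradiction. This proves the claim.

The labels are nowhere monotone along the branches of $\mathcal T$, so points like $o$ are dense in each branch. Let $s,t$ be consecutive visits to any point of $\mathcal T$. Approximating that point from within the subtree coded by $[s,t]$, and using continuity, we get $p(s)=p(t)$.

The pseudometric $d(p(\cdot),p(\cdot))$ therefore vanishes on all pairs coding the same point of $\mathcal T$, and it is at most $d^\circ$. By maximality,
$$d(y_i,y_j)\le d'(y_i',y_j')\qquad\text{for all }i,j.$$

*Step 4: re-rooting.* Let $i\ne j$. By (R), $d(y_i,y_j)$ has the same law as $h(y_1)$, and $d'(y_i',y_j')$ has the same law as $d'(x',y_1')$. The two heights are equal in our coupling. So the inequality of Step 3 is almost surely an equality.

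The map $y_i\mapsto y_i'$ thus extends to an isometry from $S$ onto $S'$. It sends $y$ to $y'$, and it sends $x$ to $x'$ because it preserves heights. It sends $\nu$ to $\nu'$, because the total areas agree and the empirical measures of the two sequences converge. Letting $K\to\infty$ gives $\mu=\mu'$. ∎
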